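\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddb}{\partial\overline{\partial}}
\newcommand{\ob}{\overline{1}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\vol}{\,\theta\wedge d\theta}

\title[A short proof of the nonnegativity of the CR Paneitz operator]
{A short proof of the nonnegativity of the CR Paneitz operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takeuchi has proved that the CR Paneitz operator of a closed embeddable
strictly pseudoconvex CR three-manifold is nonnegative,
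and that it annihilates only CR pluriharmonic functions.
We give a short proof of this theorem.
It rests on an integral formula,
valid for any Hermitian metric on a complex filling,
which turns the Paneitz energy into a sum of two squares
once the classical Dirichlet problem is solved.
Neither a projective compactification
nor an asymptotically complex hyperbolic metric is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

The sign of the CR Paneitz operator $P_{\theta}$ enters as a hypothesis
in two basic results on three-dimensional CR manifolds:
the embedding theorem of Chanillo, Chiu, and Yang~\cite{CCY12},
and the positive mass theorem of Cheng, Malchiodi, and Yang~\cite{CMY17}.
This hypothesis can fail for non-embeddable structures.
For embeddable ones,
it was first verified along certain deformations~\cite{CCY13,CCY16},
and then in full generality by Takeuchi~\cite[Theorem 1.1]{Tak20}.
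The aim of this paper is a simpler proof of his theorem.

\begin{theorem}[Takeuchi]\label{thm:main}
Suppose that a closed strictly pseudoconvex CR three-manifold $(M,T^{1,0}M)$ is embeddable,
and let $\theta$ be a contact form on it.
Then
\[
  \int_{M}\overline{u}\,(P_{\theta}u)\vol\geq 0
\]
for every $u\in C^{\infty}(M,\mathbb{C})$.
Moreover, $P_{\theta}u=0$ if and only if
the real and imaginary parts of $u$ are CR pluriharmonic.
\end{theorem}

We first recall the original proof,
which is also the one presented in the survey~\cite{Tak25}.
By the theorem of Harvey and Lawson~\cite{HL75}
and Lempert's algebraic approximation theorem~\cite{Lem95},
$M$ bounds a domain $\Omega$ in a projective surface.
This domain carries an asymptotically complex hyperbolic K\"ahler metric,
whose Laplacian degenerates along $M$.
A harmonic extension of $u$ is built from a formal expansion with a logarithmic term
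and the resolvent of Epstein, Melrose, and Mendoza~\cite{EMM91}.
Stokes' theorem is then applied, through a limiting argument,
to the square of its complex Hessian,
in the manner of Siu~\cite{Siu80} and Sampson~\cite{Sam86}.

The role of the degenerate metric is to make one component of the complex Hessian,
the one along $T^{1,0}M$, vanish on the boundary.
Our observation is that this component need not vanish:
it contributes a square, and the square has the favorable sign.

To state this precisely,
let $\Ob$ be a compact complex surface with strictly pseudoconvex boundary $M$,
and let $\omega$ be any Hermitian form on $\Ob$, smooth up to the boundary.
For $F\in C^{\infty}(\Ob,\mathbb{C})$, set
\[
  LF=\operatorname{tr}_{\omega}(\ii\,\ddb F),
  \qquad
  h_{F}=\ddb F(Z_{1},Z_{\ob})\in C^{\infty}(M,\mathbb{C}),
\]
where $Z_{1}$ is a local frame of $T^{1,0}M$ of unit length for the Levi form of $\theta$.

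\begin{theorem}\label{thm:formula}
For every $F\in C^{\infty}(\Ob,\mathbb{C})$,
the boundary value $u=F|_{M}$ satisfies
\begin{equation}\label{eq:formula}
  \int_{M}\overline{u}\,(P_{\theta}u)\vol
  =\int_{M}|h_{F}|^{2}\vol
  +\int_{\Omega}\bigl(|\ddb F|^{2}-|LF|^{2}\bigr)\frac{\omega^{2}}{2}.
\end{equation}
\end{theorem}

The operator $L$ is elliptic up to the boundary,
so any $u$ has a smooth extension $F$ with $LF=0$.
For this $F$, the right hand side of \eqref{eq:formula} is nonnegative,
and it vanishes only if $F$ is pluriharmonic.
This gives Theorem~\ref{thm:main}.

Apart from the definition of the Tanaka-Webster connection,
the proof quotes two facts:
the existence of a complex filling,
and the solvability of the classical Dirichlet problem.
The former is the only place where embeddability is used,
and it is a weaker form of the first step in~\cite{Tak20}.
Lempert's theorem, the resolvent of~\cite{EMM91},
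the formal expansion, and the limiting argument all disappear.
Since we still use a filling,
we do not answer the question~\cite[Problem 4.2]{Tak25}
of deriving nonnegativity directly from the closed range of the Kohn Laplacian.

Let us mention the sources of the ideas used here.
The plan of extending $u$ harmonically and integrating the square of its complex Hessian
is taken from~\cite{Tak20}.
The closest relative of Theorem~\ref{thm:formula} is due to Wang~\cite{Wan14},
who has proved an analog of Reilly's formula~\cite{Rei77} for domains in K\"ahler manifolds
and applied it to harmonic extensions of CR holomorphic functions.
His formula has the same interior integral as \eqref{eq:formula},
and its boundary terms involve the second fundamental form and the Kohn Laplacian.
What we add is that, in complex dimension two,
the boundary contribution is exactly the Paneitz energy minus a square.
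The use of $L$ in place of the Riemannian Laplacian,
which frees the Siu-Sampson argument from the K\"ahler condition on a complex surface,
goes back to Jost and Yau~\cite{JY93}.

The rest of the paper has three sections.
Section~\ref{section:preliminaries} fixes the notation and states the two quoted facts.
Theorem~\ref{thm:formula} is proved in Section~\ref{section:integral-formula},
and Theorem~\ref{thm:main} in Section~\ref{section:nonnegativity}.

\section{Preliminaries}\label{section:preliminaries}

Functions are smooth and complex-valued unless otherwise stated.
Let $(M,T^{1,0}M)$ be a closed strictly pseudoconvex CR three-manifold.
It is \emph{embeddable} if it admits a smooth CR embedding into some $\mathbb{C}^{N}$.
A function is \emph{CR holomorphic} if it is annihilated by $T^{0,1}M=\overline{T^{1,0}M}$,
and a real function is \emph{CR pluriharmonic}
if near each point it is the real part of a CR holomorphic function.

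Fix a contact form $\theta$ with positive Levi form, and let $T$ be its Reeb vector field.
We only use local frames $Z_{1}$ of $T^{1,0}M$ of unit length,
so that all indices of tensors can be written downstairs.
Put $Z_{\ob}=\overline{Z_{1}}$,
and let $(\theta,\theta^{1},\theta^{\ob})$ be dual to $(T,Z_{1},Z_{\ob})$.
The Tanaka-Webster connection form $\omega_{1}{}^{1}$, which is purely imaginary,
and the torsion $A_{11}=\overline{A_{\ob\ob}}$ are determined by
\begin{equation}\label{eq:structure}
  d\theta=\ii\,\theta^{1}\wedge\theta^{\ob},
  \qquad
  d\theta^{1}=\theta^{1}\wedge\omega_{1}{}^{1}+A_{\ob\ob}\,\theta\wedge\theta^{\ob};
\end{equation}
see~\cite{Lee88}.
Subscripts on a function, and subscripts after a comma on a tensor,
denote covariant derivatives.
The \emph{CR Paneitz operator}~\cite{GL88}, normalized as in~\cite{Tak20}, is
\[
  P_{\theta}u=(P_{1}u)_{,\ob},
  \qquad
  P_{1}u=u_{\ob11}+\ii\,A_{11}u_{\ob}.
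\]
We orient $M$ by $\theta\wedge d\theta$.
For a tensor $\sigma_{1}$ on $M$,
\eqref{eq:structure} gives
$d(\sigma_{1}\,\theta\wedge\theta^{1})=-\ii\,\sigma_{1,\ob}\vol$.
Stokes' theorem and complex conjugation yield the divergence formulas
\begin{equation}\label{eq:divergence}
  \int_{M}\sigma_{1,\ob}\vol=0,
  \qquad
  \int_{M}\tau_{\ob,1}\vol=0
\end{equation}
for all tensors $\sigma_{1}$ and $\tau_{\ob}$.

By a \emph{filling} of $M$,
we mean a compact connected complex surface $\Ob$ with smooth strictly pseudoconvex boundary $M$,
whose complex structure is smooth up to the boundary and induces $T^{1,0}M$.
We write $\Omega$ for its interior,
and $\eta|_{M}$ for the pull-back of a form $\eta$ to $M$.
If $\rho$ is a defining function, negative on $\Omega$,
then $\theta$ is a positive multiple of $\ii\,\db\rho|_{M}$,
and
\[
  d\rho\wedge\ii\,\db\rho\wedge\ii\,\ddb\rho
  =\ii\,\partial\rho\wedge\db\rho\wedge\ii\,\ddb\rho>0
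  \qquad\text{along $M$}.
\]
Thus our orientation of $M$ is the boundary orientation.

\begin{theorem}[Harvey-Lawson]\label{thm:filling}
If $M$ is connected and embeddable, then it has a filling.
\end{theorem}

More precisely,
$M$ is the smooth strictly pseudoconvex boundary of an irreducible normal Stein surface
with finitely many singular points, all in the interior;
this is \cite[Theorem 10.4]{HL75} in the amended form~\cite[Theorem $10.4'$]{HL00}.
Resolving these points~\cite[Chapter II]{Lau71} leaves a neighborhood of $M$ unchanged
and produces $\Ob$.

The second fact is the classical Dirichlet problem;
see, for instance, \cite[Chapter 5, Sections 1 and 2]{Tay11}.

\begin{theorem}\label{thm:Dirichlet}
Let $\Ob$ be a compact connected manifold with nonempty smooth boundary $M$.
Let $L$ be a second-order elliptic operator with real coefficients, smooth on $\Ob$,
such that $L1=0$.
Then every $u\in C^{\infty}(M)$ has a unique extension $F\in C^{\infty}(\Ob)$ with $LF=0$.
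\end{theorem}

Indeed, up to sign, $L$ is a Laplace-Beltrami operator plus a real vector field.
Its Dirichlet problem therefore has index zero and is regular up to the boundary,
and the maximum principle shows that its kernel is trivial.

\section{Integral formula for the CR Paneitz operator}\label{section:integral-formula}

We begin with a local computation on $M$.
Its special case $h=0$ is the familiar way in which $P_{1}$ arises;
compare \cite[Section 3]{Lee88} and \cite[Section 3]{Tak20}.
We leave $h$ arbitrary.

\begin{lemma}\label{lem:local}
For functions $u$ and $\lambda$ on an open subset of $M$, set
\[
  \alpha=u_{\ob}\,\theta^{\ob}+\lambda\,\theta,
  \qquad
  h=u_{\ob1}+\ii\,\lambda.
\]
Then
\begin{equation}\label{eq:local}
  d\alpha\equiv h\,\theta^{1}\wedge\theta^{\ob}
  -\ii\,(P_{1}u-h_{1})\,\theta\wedge\theta^{1}
  \pmod{\theta\wedge\theta^{\ob}}.
\end{equation}
\end{lemma}

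\begin{proof}
Modulo $\theta\wedge\theta^{\ob}$,
the structure equations \eqref{eq:structure} give
\begin{align*}
  d(u_{\ob}\,\theta^{\ob})
  &\equiv u_{\ob1}\,\theta^{1}\wedge\theta^{\ob}+A_{11}u_{\ob}\,\theta\wedge\theta^{1},\\
  d(\lambda\,\theta)
  &\equiv\ii\,\lambda\,\theta^{1}\wedge\theta^{\ob}-\lambda_{1}\,\theta\wedge\theta^{1}.
\end{align*}
Add these, and note that $P_{1}u-h_{1}=\ii\,(A_{11}u_{\ob}-\lambda_{1})$.
\end{proof}

Now let $\Ob$ be a filling of $M$ and $\omega$ a Hermitian form on $\Ob$.
Take a local $(1,0)$-coframe with
$\omega=\ii\,(\zeta^{1}\wedge\overline{\zeta^{1}}+\zeta^{2}\wedge\overline{\zeta^{2}})$,
and write $\ddb F=\sum_{a,b}H_{ab}\,\zeta^{a}\wedge\overline{\zeta^{b}}$.
The quantities in Theorem~\ref{thm:formula} are then
\[
  LF=H_{11}+H_{22},
  \qquad
  |\ddb F|^{2}=\sum_{a,b}|H_{ab}|^{2}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Since $d\db=\ddb$, Stokes' theorem gives
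\begin{equation}\label{eq:Stokes}
  \int_{\Omega}\ddb\overline{F}\wedge\ddb F=\int_{M}\beta\wedge d\alpha,
  \qquad
  \alpha=\db F|_{M},\quad\beta=\db\,\overline{F}|_{M}.
\end{equation}
We compute the two integrands.

On the left hand side,
$\ddb\overline{F}=\sum_{a,b}\overline{H_{ba}}\,\zeta^{a}\wedge\overline{\zeta^{b}}$
and
$\omega^{2}/2=-\zeta^{1}\wedge\overline{\zeta^{1}}\wedge\zeta^{2}\wedge\overline{\zeta^{2}}$.
Hence
\begin{equation}\label{eq:interior}
\begin{split}
  \ddb\overline{F}\wedge\ddb F
  &=\bigl(|H_{12}|^{2}+|H_{21}|^{2}
    -\overline{H_{11}}H_{22}-\overline{H_{22}}H_{11}\bigr)\frac{\omega^{2}}{2}\\
  &=\bigl(|\ddb F|^{2}-|LF|^{2}\bigr)\frac{\omega^{2}}{2}.
\end{split}
\end{equation}

For the right hand side, put $v=\overline{u}$ and $h=h_{F}$.
The form $\db F$ annihilates $Z_{1}$ and agrees with $dF$ on $Z_{\ob}$,
and likewise for $\overline{F}$.
Thus
\[
  \alpha=u_{\ob}\,\theta^{\ob}+\lambda\,\theta,
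  \qquad
  \beta=v_{\ob}\,\theta^{\ob}+\mu\,\theta
\]
for some functions $\lambda$ and $\mu$ on $M$.
The coefficients of $\theta^{1}\wedge\theta^{\ob}$
in $d\alpha=\ddb F|_{M}$ and $d\beta=\ddb\overline{F}|_{M}=-\overline{d\alpha}$
are $h$ and $\overline{h}$, respectively.
By Lemma~\ref{lem:local},
\[
  h=u_{\ob1}+\ii\,\lambda,
  \qquad
  \overline{h}=v_{\ob1}+\ii\,\mu.
\]
We have $\beta\wedge\theta\wedge\theta^{\ob}=0$
and $\theta\wedge\theta^{1}\wedge\theta^{\ob}=-\ii\vol$,
so \eqref{eq:local} yields
\begin{align*}
  \beta\wedge d\alpha
  &=\bigl[\mu h-\ii\,v_{\ob}(P_{1}u-h_{1})\bigr]\,\theta\wedge\theta^{1}\wedge\theta^{\ob}\\
  &=\bigl[(v_{\ob1}-\overline{h})h+v_{\ob}h_{1}-v_{\ob}P_{1}u\bigr]\vol\\
  &=\bigl[vP_{\theta}u-|h|^{2}+(v_{\ob}h)_{,1}-(vP_{1}u)_{,\ob}\bigr]\vol.
\end{align*}
The last two terms integrate to zero by \eqref{eq:divergence}.
Substituting this and \eqref{eq:interior} into \eqref{eq:Stokes}, we obtain \eqref{eq:formula}.
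\end{proof}

\begin{remark}
The constants can be checked on the unit ball in $\mathbb{C}^{2}$,
with $\rho=|z|^{2}+|w|^{2}-1$, $\theta=\ii\,\db\rho|_{M}$, and $\omega=\ii\,\ddb\rho$.
For $F=z\overline{w}$, one finds $P_{\theta}u=4u$, $h_{F}=-u$, $LF=0$, and $|\ddb F|=1$.
In this case \eqref{eq:formula} reads $8\pi^{2}/3=2\pi^{2}/3+2\pi^{2}$.
\end{remark}

\section{Nonnegativity and the kernel}\label{section:nonnegativity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It is enough to treat each connected component of $M$.
Take a filling $\Ob$ by Theorem~\ref{thm:filling},
and a Hermitian form $\omega$ on $\Ob$ by a partition of unity.
In holomorphic coordinates with $\omega=\ii\sum g_{a\overline{b}}\,dz^{a}\wedge d\overline{z}^{b}$,
we have $L=\sum g^{a\overline{b}}\,\partial^{2}/\partial z^{a}\partial\overline{z}^{b}$.
Thus $L$ is real, kills constants, and is elliptic up to the boundary.
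Given $u$, Theorem~\ref{thm:Dirichlet} provides an extension $F\in C^{\infty}(\Ob)$ with $LF=0$,
and Theorem~\ref{thm:formula} becomes
\begin{equation}\label{eq:squares}
  \int_{M}\overline{u}\,(P_{\theta}u)\vol
  =\int_{M}|h_{F}|^{2}\vol+\int_{\Omega}|\ddb F|^{2}\,\frac{\omega^{2}}{2}\geq0.
\end{equation}

Suppose that $P_{\theta}u=0$.
Then $\ddb F=0$ on $\Ob$ by \eqref{eq:squares}.
The real and imaginary parts of $F$ satisfy the same equation,
so we may assume that $F$ and $u$ are real.
The one-form $\partial F|_{M}$ is closed,
and hence locally equal to $df$ for a function $f$ on $M$.
Since $\partial F$ annihilates $T^{0,1}M$, this $f$ is CR holomorphic.
Moreover,
\[
  du=(\partial F+\db F)|_{M}=d(f+\overline{f}).
\]
Therefore $u$ is locally $\operatorname{Re}(2f)$ plus a real constant,
and so it is CR pluriharmonic.

Conversely, suppose that locally $u=f+\overline{f}$ with $f$ CR holomorphic.
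Then $d\overline{f}=u_{\ob}\,\theta^{\ob}+(T\overline{f})\,\theta$,
and we can apply Lemma~\ref{lem:local} to the closed form $\alpha=d\overline{f}$.
It gives first $h=0$, and then $P_{1}u=0$.
Hence $P_{\theta}u=0$,
and by linearity the same holds for complex combinations of CR pluriharmonic functions.
\end{proof}

The extension theorem of~\cite[Section 4]{Tak20} is contained in this argument,
with no further discussion of boundary regularity.

\begin{corollary}
Let $\Ob$ be a filling of $M$.
Every CR pluriharmonic function on $M$ is the boundary value
of a pluriharmonic function in $C^{\infty}(\Ob)$.
\end{corollary}

\begin{proof}
Such a function is annihilated by $P_{\theta}$,
so its extension $F$ with $LF=0$ satisfies $\ddb F=0$ by \eqref{eq:squares}.
\end{proof}

\end{document}
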